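\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large \bf STRIPES AND ISLANDS IN A SOLID-ON-SOLID MODEL OF EPITAXIAL GROWTH: A PROOF OF THE SUBMONOLAYER MORPHOLOGY SEQUENCE}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how the substrate temperature $T$ shapes a submonolayer film in Malarz's anisotropic solid-on-solid model, where each deposited atom makes $L$ diffusion steps.
Simulations suggest that heating produces, in turn, small islands, 1-D stripes, elongated 2-D islands and scattered atoms.
We prove this sequence for large $L$, at fixed small coverage $\theta$, uniformly in the lattice size, for an open set of energies that includes Ag-like ones.
Stripes set in at a temperature of order $1/\ln L$, for which we give explicit bounds.
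They are one atom wide, their anisotropy parameter is $1+O(\theta)$, and their mean length is of order $\theta\ell/\sqrt{\ln\ell}$, where $\ell$ is the diffusion length along the easy direction.
For the 2-D islands we bound both the length and the width.
We also show that, contrary to an earlier claim, the submonolayer roughness depends on temperature.
\end{abstract}

\section{Introduction}
Atoms deposited on an anisotropic crystal face can assemble into chains only one atom wide \cite{roder}.
Kinetic Monte Carlo (MC) studies of Ag(110) and Cu(110) found that such chains occupy a temperature interval, with small islands below it and 2-D islands above it \cite{ferrando,mottet}.
Li et al.\ attributed chain growth to the passage of atoms round island corners \cite{li}, and Martynec and Klapp measured how island length and width depend on bond anisotropy \cite{mk18}.
Malarz \cite{malarz} observed the same sequence, followed by a return to disorder, in a simple solid-on-solid (SOS) model in which one atom moves at a time.
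Related limited-mobility models are compared with kinetic MC in \cite{mk19}.

This picture rests on simulations and mean-field arguments (see \cite{etb} for a review).
The closest rigorous results we know concern either diffusion and nucleation on an interval \cite{gw}, or lattice growth with prescribed attachment rates and no diffusing atoms \cite{ks,ds}.
They do not address the change from stripes to islands.

In this work we prove the four-stage sequence for the model of \cite{malarz} and estimate the temperatures and island sizes involved.
The coverage stays fixed, so islands compete for atoms, merge and carry further layers.
All these effects are included in the proofs.

\section{Model}
The substrate is an initially empty $N\times N$ square lattice with periodic boundary conditions, and $h(r)$ is the film height at site $r$.
Let $n_x(r)$ and $n_y(r)$ count the neighbors of $r$, along $x$ and along $y$, that are higher than $r$.
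We write the bond strengths with a positive sign, $J_x\ge J_y>0$.
The diffusion barriers are $V_y\ge V_x>0$, and $k_B=1$.
Put
\[
a_x=e^{-V_x/T},\quad a_y=e^{-V_y/T},\quad b_x=e^{J_x/T},\quad b_y=e^{J_y/T},
\]
and give site $r$ the weight $w(r)=b_x^{n_x(r)}b_y^{n_y(r)}$.

Atoms arrive at each site as a Poisson process of rate one, so the time $t$ is the dose in monolayers.
A new atom makes $L$ steps ($L_{\rm dif}$ in \cite{malarz}) on the existing film and is then fixed.
In one step it stays or moves to a neighbor, with probability
\[
P(r,r')=\frac{a(r'-r)\,w(r')}{Z(r)},\qquad Z(r)=\sum_{r'}a(r'-r)\,w(r'),
\]
where $a(0)=1$, $a(\pm e_x)=a_x$ and $a(\pm e_y)=a_y$.
This chain is reversible with respect to $\pi(r)=w(r)Z(r)$.
Hence $h(r)$ grows at the rate
\begin{equation}\label{rate}
R(r)=\sum_{r_0}P^L(r_0,r)=\pi(r)\,u(r),\qquad u=P^L(1/\pi).
\end{equation}
We write $(\cdot,\cdot)_\pi$ for the scalar product with weight $\pi$, and $\langle\cdot\rangle$ for the average over growth histories.

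Ref.~\cite{malarz} treats submonolayer heights as being $0$ or $1$.
Accordingly, we compute its correlation function from the occupation $\eta=\min(h,1)$, and we stop deposition at the dose for which $\langle\eta\rangle=\theta$.
Let $\rho_x$ be the probability that $\eta(0)=1$ and $\eta(e_x)=0$, and define $\rho_y$ likewise.
The mean island length and width, measured along lattice lines, are
\[
\xi_x=\theta/\rho_x,\qquad \xi_y=\theta/\rho_y .
\]
With $G(\mathbf s)=\langle\eta(0)\eta(\mathbf s)\rangle-\theta^2$, the anisotropy parameter is
\begin{equation}\label{eps}
\varepsilon=\frac{G(1,0)-G(0,1)}{G(0,0)}=\frac1{1-\theta}\Bigl(\frac1{\xi_y}-\frac1{\xi_x}\Bigr).
\end{equation}

We assume
\begin{equation}\label{H}
V_y\ge 2J_x,\qquad V_x\ge J_x>5J_y,
\end{equation}
and we set
\[
\begin{gathered}
\lambda_1=V_x+2J_y,\qquad \lambda_3=V_y+34J_x,\\
\lambda_2=\min\{V_y-2J_y,\; V_x+2(J_x-2J_y-V_y+V_x)\}.
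\end{gathered}
\]
Then $\lambda_1<\lambda_2$ exactly when $4J_y<V_y-V_x<J_x-3J_y$.
For example, $V_x=0.28$, $V_y=0.38$, $J_x=0.18$ and $J_y=0.02$~eV have the Ag-like ratios used in \cite{malarz}.
They satisfy \eqref{H} and give $\lambda_1=0.32$~eV and $\lambda_2=0.34$~eV.

\section{Results}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the four energies and may change from line to line.
We use standard facts about reversible chains and their conductances \cite{lp}.

\subsection{Dependence of the surface anisotropy on temperature}

\begin{theorem}
Assume \eqref{H}.
There is $\theta_0\in(0,1/4]$ such that the following holds for $0<\theta\le\theta_0$ and all $N\ge L\ge5$.
\begin{itemize}
\item[\rm(A)] {\rm Small islands.}
If $T\le V_x/\ln L$, then $\xi_x,\xi_y\le1+C\theta$ and $|\varepsilon|\le C\theta$.

\item[\rm(B)] {\rm 1-D stripes.}
Fix $\lambda\in(\lambda_1,\lambda_2)$, and let $T=\lambda/\ln L$ and $\ell=\sqrt{La_x}$.
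For all sufficiently large $L$,
\[
\frac{c\,\theta\ell}{\sqrt{\ln\ell}}\le\xi_x\le\frac{C\theta\ell}{\sqrt{\ln\ell}},\qquad
\xi_y\le1+C\theta,\qquad|\varepsilon-1|\le C\theta .
\]

\item[\rm(C)] {\rm 2-D islands.}
There is $T_1=T_1(\theta)>0$ such that, for $\lambda_3/\ln L\le T\le T_1$,
\[
\xi_x\ge c\,\theta T^2e^{(J_x-J_y)/T},\qquad
\xi_y\ge c\,\theta T^2e^{J_y/T},\qquad
|\varepsilon|\le\frac{Ce^{-J_y/T}}{\theta T^2}.
\]
If also $L\ge L_0(T,\theta)$, then
\[
\xi_x\le C\theta e^{(J_x+2J_y)/T},\qquad\xi_y\le C\theta e^{4J_y/T}.
\]
In particular, $\xi_x/\xi_y\ge cT^2e^{(J_x-5J_y)/T}$.

\item[\rm(D)] {\rm Scattered atoms.}
If $T\ge J_x$, every site grows at a rate between $e^{-8J_x/T}$ and $e^{8J_x/T}$, and $|\varepsilon|\le C\theta J_x/T$.
\end{itemize}
\end{theorem}

Thus, when $\lambda_1<\lambda_2$ and $L$ is large, all four morphologies occur in the stated order.
We prove the four parts from cold to hot.

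\subsubsection{Low temperatures: proof of (A)}
Here $La_x\le1$.
Call a hop \emph{slow} if it does not increase the weight.
At each step a slow hop has probability at most $4a_x$.
So an atom makes $n$ or more slow hops with probability at most $(4La_x)^n/n!$.

The weight takes at most nine values, so an atom with $n$ slow hops travels at most $9n+8$ sites.
Summing over starting sites gives
\[
R(r)\le C\sum_{n\ge0}(n+1)^2\,4^n/n!\le C .
\]
The heights are therefore dominated by independent Poisson variables of mean $Ct$.
This gives $\langle\eta\rangle\ge t-Ct^2$, so the required dose is at most $2\theta$.
Two given sites are then both occupied with probability at most $C\theta^2$, and (A) follows from \eqref{eps}. \qed

\subsubsection{Medium temperatures: proof of (B)}
Put $g=\ell/\sqrt{\ln\ell}$ and $\gamma=a_xb_y^2/(a_yb_x)$.
By \eqref{H} and the choice of $\lambda$, each of
\begin{equation}\label{small}
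b_y/\ell,\qquad La_yb_y^2,\qquad\gamma\ell,\qquad a_xb_y^2
\end{equation}
tends to zero as a power of $L$.

A \emph{row} is a lattice line along $x$.
A \emph{chain} of layer $j$ is a maximal interval of a row on which $h\ge j$.
A \emph{trap} is a site with $n_x\ge1$, that is, a site just beyond an end of a chain.
Traps have weight at least $b_x$, and all other sites have weight in $[1,b_y^2]$.
An atom that stops outside the traps is a \emph{nucleus}.
Every chain contains a nucleus.

Call the traps and their nearest neighbors \emph{marked}.
A \emph{channel} $I$ is a maximal interval of unmarked sites in a row, possibly the whole row.
Along a channel, the heights in its own row and in the two adjacent rows are constant, since a step would create a trap.
So $w$ is constant on $I$.

The site just beyond an end of $I$ is not a trap and has the same height as $I$.
Its weight is at least $w/b_y$, unless $w=b_y^2$ on $I$ and the weight there is $1$.
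If this exception occurs at both ends, we call $I$ \emph{sealed}.
A nucleus is \emph{direct} if it spends all $L$ steps in one channel.

\begin{lemma}\label{one}
There are constants $c_1,C_1$ such that, with $d=\lfloor c_1g\rfloor$, the following holds uniformly over all films.
\begin{itemize}
\item[\rm(i)] Direct nuclei appear at $r\in I$ at rate $(1+o(1))f_I(r)$, where $f_I$ is nonnegative and concave.
Write $p_I$ for its mean over $I$.
\item[\rm(ii)] If $I$ is unsealed and $|I|\le10d$, then $p_I\le\ell^{-2}$.
If $|I|>C_1g$, then $p_I\ge c\ell^{-1/2}$.
\item[\rm(iii)] Nuclei that change rows without visiting a marked site appear at total rate $o(1)\sum_I|I|p_I$.
\item[\rm(iv)] Call an atom that visits a marked site \emph{caught} if it enters a trap at its first marked site or by the next hop, and stays on traps thereafter.
Otherwise call it \emph{lost}.
A uniformly dropped atom is lost with probability $O(\gamma)$.
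\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Q$ be the kernel obtained from $P$ by setting $a_y=0$ and killing the atom when it leaves $I$.
The restriction of $P$ to $I$ lies between $(1-2a_yb_y^2)Q$ and $Q$.
By \eqref{small}, the two agree over $L$ steps up to a factor $1+o(1)$.

The kernel $Q$ is reversible for a measure that is constant up to a factor $1+o(1)$.
Also $Q(r,r)\ge1/2$, so its spectrum lies in $[0,1]$.
Let $f_m=Q^m1$ and $f_I=f_L$.
Reversibility gives the stated rate.
At interior sites,
\[
0\le f_m(r)-f_{m+1}(r)=\frac{a_x}{1+2a_x}\bigl[2f_m(r)-f_m(r-e_x)-f_m(r+e_x)\bigr],
\]
so $f_m$ is concave.
On a whole row it equals $1$.

The maximum of a nonnegative concave sequence is at most three times its mean.
By H\"older's inequality for the spectral measure of the function $1$, the mean of $f_m$ is at most $Cp_I^{m/L}$.
Hence
\begin{equation}\label{sums}
\text{all row and column sums of $Q^m$ are at most }Cp_I^{m/L},\quad 0\le m\le L .
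\end{equation}

(ii) Normalize the reversible measure to be $1+o(1)$ per site.
Bonds inside $I$ then have conductance $a_x$.
An unsealed channel has an exit bond of conductance at least $a_x/b_y$.
The mean exit time is at most the total mass times the resistance to the exit:
\[
C|I|(|I|+b_y)/a_x\le Cc_1^2L/\ln\ell .
\]
Applying Markov's inequality on successive time intervals gives $p_I\le\ell^{-2}$ when $c_1$ is small.

For the lower bound, let $\phi\le1$ be a tent function vanishing at the two end sites of $I$.
Its Rayleigh quotient for $1-Q$ is at most $Ca_x/|I|^2$.
Jensen's inequality gives $p_I\ge c\exp(-C\ell^2/|I|^2)$, which is at least $c\ell^{-1/2}$ when $C_1$ is large.

(iii) Let $Q$ now act on all channels, and let $H$ be the kernel of $y$-hops between unmarked sites.
The row and column sums of $H$ are at most $2a_yb_y^2$.
Moreover $H\le2QH$ entrywise.
Paths with $n$ such hops at prescribed steps therefore contribute at most
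\[
2^nQ^{m_0}HQ^{m_1}\cdots HQ^{m_n},\qquad m_0+\dots+m_n=L .
\]
Divide the $i$th factor $Q^{m_i}$ by its bound \eqref{sums}, which depends on the channel $I_i$ being visited, and use
\[
\prod_ip_{I_i}^{m_i/L}\le\sum_ip_{I_i}.
\]
In the $i$th resulting term, sum the earlier part of the path using column sums and the later part using row sums.
There are at most $L^n$ choices of hop times.
The total rate is thus at most
\[
C\sum_{n\ge1}(n+1)(CLa_yb_y^2)^n\sum_I|I|p_I=o(1)\sum_I|I|p_I .
\]

(iv) There are three ways to be lost.
First, the atom may hop from a trap to a non-trap.
This has probability at most $4La_xb_y^2/b_x=4\gamma La_y\le4\gamma$.

Second, its first marked site may be a non-trap from which it hops to another non-trap.
This has probability at most $4a_xb_y^2/(a_yb_x)=4\gamma$.

Third, it may still be waiting on that first marked site at step $L$.
Since $a_yb_x\le1$, it jumps from there into a trap with probability at least $a_yb_x/(3b_y^2)=\ell^2/(3\gamma L)$ per step.
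Let $\tau$ be the step at which it first stands on a marked site, and let $\tilde P$ be the restriction of $P$ to unmarked sites.
There $1\le\pi\le2b_y^4$, and $\tilde P$ has spectrum in $[0,1]$.
So, for $m\ge1$,
\[
\Pr(\tau=m)=N^{-2}\bigl(1/\pi,\tilde P^{m-1}(1-\tilde P)1\bigr)_\pi\le Cb_y^2/m .
\]
Splitting the sum over $m$ at $L/2$, the third probability is at most
\[
e^{-\ell^2/(6\gamma)}+C\gamma b_y^2/\ell^2=O(\gamma).\qedhere
\]
\end{proof}

Now take a dose $t\in[\theta,2\theta]$.
All estimates below are uniform in this range.
The \emph{number} of objects of any kind means their expected number per site, up to dose $t$.

\paragraph{Step 1: the number of nuclei.}
We divide nuclei into three classes:
\begin{itemize}
\item \emph{ordinary}, if direct and born in a channel longer than $10d$;
\item \emph{sealed}, if direct and born in a sealed channel of length at most $10d$;
\item \emph{stray}, otherwise.
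\end{itemize}
Let their numbers be $\nu_o$, $\nu_s$ and $\nu_*$, with sum $\nu$.
Lemma~\ref{one} and \eqref{small} give
\begin{equation}\label{stray}
\nu_*\le o(1)\,\nu+o(1/\ell).
\end{equation}

Call an ordinary nucleus \emph{deep} if it is at distance at least $d$ from both ends of its channel.
Deep nuclei in the same row and layer are more than $d$ apart.
Each deep nucleus above the first layer rests on an interval of $2d+1$ atoms of the layer beneath.
So their number is at most $1/d$ in the first layer and at most $t/d$ in all other layers together.

Take a site $r$ in a channel longer than $10d$, and move between $d$ and $2d$ sites towards the farther end.
The sites reached are deep positions, and concavity gives $f_I\ge f_I(r)/2$ on them.
So the rate of ordinary nuclei at $r$ is at most $3/d$ times the rate of deep nuclei within distance $2d$ in the same row.

Let $U$ be any set that is determined by the film and grows with it, and let $|U|$ be its final mean density.
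A site lies within $2d$ of at most five first-layer deep nuclei of its row.
Each higher deep nucleus has at most $4d+1$ sites within that distance.
Summing the rate bound over $U$ and integrating over the dose, we obtain
\begin{equation}\label{spread}
\text{number of ordinary nuclei born in }U\ \le\ C(|U|+t)/g .
\end{equation}
Taking $U$ to be the whole lattice gives $\nu_o\le C/g$.

A sealed nucleus of layer $j$ is born between two chains of layer $j$, in the adjacent rows, which have exactly the extent of its channel.
Call these its north and south \emph{walls}.
A nucleus inside a wall was born with a $y$-neighbor lower than $j$, so it is not sealed.
Once the sealed nucleus is in place, no chain containing its north wall can be a north wall again.
Thus the north walls of distinct sealed nuclei are disjoint, and so are the south walls.
In particular $\nu_s\le\nu_o+\nu_*$.
With \eqref{stray} this gives
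\begin{equation}\label{nu}
\nu\le C/g,\qquad\nu_*=o(1/g).
\end{equation}

\paragraph{Step 2: most nuclei are isolated.}
Let $D=Ktg$, where the large constant $K$ will be chosen in Step 3.
Until then, $C$ does not depend on $K$.
A nucleus is \emph{clean} if, just before its birth, no site within distance $D$ along $x$ and distance $2$ along $y$ is occupied.
Clean nuclei lie in the first layer.
Two of them whose rows differ by at most $2$ are more than $D$ apart along $x$.

Call a chain \emph{long} if its length exceeds $D/3$.
Let $M$ be the number of atoms in long chains at dose $t$, and let $\nu_u$ be the number of unclean nuclei.

Unclean nuclei are born in the $(D,2)$-neighborhood $U$ of the occupied sites.
By \eqref{nu}, $|U|\le5(t+2D\nu)\le CKt$.
By \eqref{spread}, the number of unclean ordinary nuclei is at most $CKt/g$.

For a sealed nucleus, either one of its walls contains an unclean nucleus, which is ordinary or stray, or both walls contain clean nuclei.
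In the second case the walls are longer than $D$.
Disjointness of the walls now gives
\begin{equation}\label{unclean}
\nu_u\le CKt/g+M/D+o(1/g).
\end{equation}

\paragraph{Step 3: most atoms join isolated chains.}
Call an atom \emph{standard} if it is caught and either
\begin{itemize}
\item it was dropped on a marked site, or
\item it was dropped on a channel of length at most $C_1g$ and made no $y$-hop before reaching a marked site.
\end{itemize}
The number of other atoms is $o(1)$.
Indeed, nuclei number at most $C/g$, and lost atoms number $O(\gamma)$.
A $y$-hop from an unmarked site has probability at most $2La_yb_y^2$.
By Lemma~\ref{one}(ii), the number of atoms dropped on longer channels is at most $C\ell^{1/2}\nu=o(1)$.

Each neighbor of a trap adjoins at most two channels.
So standard atoms whose first trap is a given site arrive at rate at most $8C_1g+5\le v$, where $v=9C_1g$.

A chain is \emph{regular} if it is not long and all its nuclei are clean.
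It then has exactly one nucleus.
At any dose up to $t$, the number of irregular chains is at most $\nu_u+3M/D$.

A trap is \emph{irregular} if it is an end trap of an irregular chain or a neighbor of such a trap.
There are at most ten of these per irregular chain.
Any other trap belongs to exactly one regular chain and has no neighboring trap, because clean nuclei are more than $D$ apart.
A standard atom whose first trap is of this kind stays there.
We call such an atom \emph{regular} and assign it to the nucleus of that chain.

Let $M'$ be the number of atoms that are not regular.
By \eqref{unclean},
\begin{equation}\label{Mp}
M'\le10\,vt\,(\nu_u+3M/D)+o(1)\le CKt^2+CM/K+o(1).
\end{equation}

The regular atoms assigned to one nucleus are dominated by a Poisson variable of mean $2vt$, and this mean tends to infinity.
By \eqref{nu} and the Poisson tail bound, nuclei with more than $3vt$ regular atoms account for $o(1)$ atoms per site.

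A long chain of length $n$ contains at most $n/D+1\le4n/D$ clean nuclei.
Apart from the exception just noted, it contains at most $12vtn/D$ regular atoms.
This is at most $n/2$ once $K\ge216C_1$.
Hence $M\le2M'+o(1)$.
Fixing $K$ large enough in \eqref{Mp}, we conclude that
\begin{equation}\label{M}
M+M'\le Ct^2+o(1).
\end{equation}

\paragraph{Step 4: length and width.}
Regular atoms lie in the first layer, so $t-M'\le\langle\eta\rangle\le t$.
For small $\theta$ and large $L$, the dose giving coverage $\theta$ therefore lies in $[\theta,2\theta]$.

A regular atom is within $D/3$ of its nucleus, so two regular atoms are never $y$-neighbors.
Thus $\theta-\rho_y\le2M'$, and \eqref{M} gives $\xi_y\le1+C\theta$.

Finally, $\rho_x\le\nu\le C/g$.
Counting only chains that are not long gives $\rho_x\ge3(\theta-M)/D\ge c/g$.
These are the bounds on $\xi_x$, and \eqref{eps} gives $|\varepsilon-1|\le C\theta$. \qed

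\subsubsection{High temperatures: proof of (C)}
The atom now samples its surroundings, and attachment rates become locally proportional to $\pi$.
Growth with such local rates is a form of cooperative sequential adsorption \cite{evans}.
Throughout this part $T\le T_1$ is small.

Let $r$ be a vacant site and $r'$ a neighbor, and write $a=a(r'-r)$.
If $r'$ is an occupied $x$-neighbor, then $w(r)\ge b_x$ and $w(r')\le b_xb_y^2$.
If it is an occupied $y$-neighbor, then $w(r)\ge b_y$ and $w(r')\le b_x^2b_y$.
In both cases \eqref{H} gives $a\,w(r')\le w(r)$.
For vacant $r'$ we use $a\,w(r)w(r')\le w(r)^2+a_x^2w(r')^2$.
Thus
\begin{equation}\label{pi}
w(r)^2\le\pi(r)\le5w(r)^2+a_x^2\sum_{\text{vacant neighbors }r'}w(r')^2 .
\end{equation}
Suppose that sites grow at rate $\pi$ with respect to a clock $s$.
A vacant site is filled only once, so the last term in \eqref{pi} accounts for at most $4a_x^2\le4b_x^{-2}$ atoms per site over the whole history.

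Let $\nu_{ij}$ be the mean number per site of first-layer atoms that stop with $(n_x,n_y)=(i,j)$.
Put $X=\sum_j\nu_{0j}$ and $Y=\sum_i\nu_{i0}$.

\begin{lemma}\label{two}
Let $\Lambda$ be a square of side $B=\lceil b_x^2\rceil$.
Suppose that its sites grow at rate $\pi$, while the rest of the film grows in any non-anticipating way.
Then, per site of $\Lambda$ and over the whole history,
\[
X\le\frac{Cb_y}{T^2b_x},\qquad Y\le\frac{C}{T^2b_y}.
\]
\end{lemma}

\begin{proof}
We first bound the covering time by growing a rectangle, as in \cite{ks,ds}.
Call a vacant site with $n_x,n_y\ge1$ a \emph{kink}.
It is filled at rate at least $(b_xb_y)^2$.

Let $n=\lceil b_y\rceil$ and $k=\lceil b_x/b_y\rceil$, and consider a $kn\times n$ box in $\Lambda$.
It acquires an atom in mean time at most $1/(kn^2)$.
Suppose that an $i\times j$ rectangle in the box is filled.
To lengthen it by one site, we need one atom on its end and then at most $j$ kink fillings.
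This takes mean time at most
\[
\frac1{jb_x^2}+\frac{j}{(b_xb_y)^2}\le\frac{C}{jb_x^2}.
\]
Similarly, widening it by one site takes mean time at most $C/(ib_y^2)$.

For $j=1,\dots,n$, lengthen the rectangle to $kj$ and then, if $j<n$, widen it.
From any initial state, the box fills in mean time at most $C(1+\ln n)/(b_xb_y)$.
Repeated use of Markov's inequality shows that each site of $\Lambda$ is vacant with probability at most $1/b_x$ at the clock time
\[
S=C/(T^2b_xb_y).
\]
Atoms that arrive after $S$, or within distance $b_x$ of the boundary of $\Lambda$, thus contribute at most $C/b_x$ to any $\nu_{ij}$.

Next, call a $2\times2$ square with exactly one occupied site a \emph{corner}.
For the occupied subset of $\Lambda$, let $q_1$, $q_3$ and $q_D$ count the squares with one, three, and two diagonal occupied sites.
We use Gray's count of the Euler characteristic \cite{gray}.
Sharing sites and bonds equally among the squares that contain them gives
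\[
q_1+2q_D-q_3=4\,(\text{sites}-\text{bonds}+\text{full squares})\le4\,(\text{components}).
\]
Each square counted by $q_3$ contains a kink, and a kink lies in four squares.
Each component contains a boundary site of $\Lambda$ or an atom that stopped with no bonds.
By \eqref{pi}, up to time $S$ these have mean density at most $CS$.
The time integral of the mean kink density is at most $(b_xb_y)^{-2}$.
Therefore
\begin{equation}\label{corners}
\int_0^S\langle\text{corners}+\text{kinks}\rangle\,ds\le CB^2S^2 .
\end{equation}

Take a vacant site with $(n_x,n_y)=(1,0)$ and an integer $1\le m\le b_x/2$.
Follow the island edge from this site for $m$ sites in both $y$-directions.
Either the edge stays straight, or we meet a kink or a corner.

Atoms that stop in the first situation are more than $m$ apart along their $y$-line.
Each kink or corner accounts for at most $Cm$ sites in the second situation.
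By \eqref{pi} and \eqref{corners},
\[
\nu_{10}\le1/m+Cm\,b_x^2S^2+C/b_x .
\]
The same argument along $x$, for sites with $n_x=0$ and $n_y\ge1$, gives
\[
\nu_{01}+\nu_{02}\le1/m+Cm\,b_y^4S^2+C/b_x .
\]
Choose $m=\lceil1/(b_xS)\rceil$ in the first bound and $m=\lceil1/(b_y^2S)\rceil$ in the second.
Since $\nu_{00}\le CS+C/b_x$, we get $X\le Cb_y^2S$.

An atom with $n_x=2$ joins two chains, so $\nu_{20}\le X+C/b_x$.
Hence $Y\le2X+Cb_xS\le Cb_xS$.
\end{proof}

\paragraph{Lower bounds on $\xi_x$ and $\xi_y$.}
We have $1\le\pi\le\Pi$, where $\Pi=5(b_xb_y)^4$.
By \eqref{rate}, $R\ge1/\Pi$, so the required dose is at most $\Pi$.

Every bond has conductance $\pi(r)P(r,r')\ge a_y$.
Also $P(r,r)\ge1/(5b_x^2b_y^2)$, which keeps the spectrum of $P$ away from $-1$.
For $T\ge\lambda_3/\ln L$ we have $a_yL\ge b_x^{34}$, and the spectral theorem gives
\[
(u,(1-P)u)_\pi\le\frac CL\,(1/\pi,1/\pi)_\pi\le\frac{CN^2}{L}.
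\]
By translation invariance, $\langle|u(r)-u(r')|\rangle\le C(a_yL)^{-1/2}$ for neighbors $r,r'$.

Fix a site $o$ in a square $\Lambda$ as in Lemma~\ref{two}.
Modify the process by letting each $r\in\Lambda$ grow at rate $\pi(r)u(o)$.
The original and modified processes can be coupled so that they differ with probability at most
\[
C\,\Pi^2B^3(a_yL)^{-1/2}\le C/b_x .
\]
The modified process satisfies Lemma~\ref{two} with the clock $s=\int u(o)\,dt$.
A chain in $\Lambda$ starts either at the boundary or with an atom having $n_x=0$.
So $\rho_x\le X+C/b_x$, and likewise $\rho_y\le Y+C/b_x$.
This proves the lower bounds in (C) and the bound on $\varepsilon$.

\paragraph{The limit of large $L$.}
In this paragraph $T$ is fixed and constants may depend on it.
Let $\tilde h$ be the film in which every site grows at rate $\tilde\pi(r)$, its own value of $\pi$, with respect to a clock $s$.
Put $\mu=\langle\tilde\pi(0)\rangle$ and relate the clock to the dose by $dt=\mu\,ds$.

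Couple $h$ and $\tilde h$ so that at each site they grow together at the smaller of their two rates.
Let $\delta(t)=\Pr(h(0)\ne\tilde h(0))$ and $\psi=1/\pi-1/\mu$.
Since $\pi$ is a bounded local function,
\[
\delta'\le C\delta+N^{-2}\bigl\langle\|P^L\psi\|_{L^1(\pi)}\bigr\rangle .
\]

Partition the lattice into rectangles with sides between $A=\lfloor L^{1/6}\rfloor$ and $2A$.
A bar will denote the $\pi$-weighted mean over each rectangle.
Then
\[
\|P^L\bar\psi\|_{L^1(\pi)}\le\|\bar\psi\|_{L^1(\pi)}
=\sum_{\text{rectangles}}\Bigl|\sum_r\bigl(1-\pi(r)/\mu\bigr)\Bigr| .
\]
Replacing $\pi$ by $\tilde\pi$ costs $C\delta$ per site on average.
The covariances of $\tilde\pi$ decay exponentially.
Indeed, its rates are bounded and local, so influence travels $n$ sites by time $s$ with probability at most $C(Cs)^{n'}/n'!$, where $n'=\lfloor n/2\rfloor$.
The mean of the last expression is therefore at most $CN^2(\delta+1/A)$.

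For the remainder $\chi=\psi-\bar\psi$, put $\phi=P^{2L}\chi$.
The Poincar\'e inequality on rectangles and the spectral theorem give
\[
\|P^L\chi\|_\pi^2=(\chi,\phi-\bar\phi)_\pi
\le CA\,\|\chi\|_\pi\,(\phi,(1-P)\phi)_\pi^{1/2}\le CAN^2L^{-1/2}.
\]
Hence $\delta'\le C\delta+CL^{-1/6}$.
By Gronwall's inequality, $\delta\le CL^{-1/6}$, uniformly in $N\ge L$.

\paragraph{Upper bounds on $\xi_x$ and $\xi_y$.}
It now suffices to treat $\tilde h$ at a coverage $\tilde\theta\in[\theta/2,1/2]$.
Let $X$ and $Y$ count atoms up to clock time $s$.
Then $\rho_x$ and $\sum_j\nu_{2j}$ are at most $X$, while $\rho_y$ and $\sum_i\nu_{i2}$ are at most $Y$.
By \eqref{pi},
\begin{align*}
X&\le5s+10b_y^4sY+4a_x^2,\\
Y&\le2X+10b_x^2sX+4a_x^2,\\
\text{coverage}&\le2X+2Y+10b_x^2b_y^2sX+4a_x^2 .
\end{align*}
At $s_0=1/(20b_xb_y^2)$, the first two inequalities give $X\le Cs_0$ and $Y\le Cb_y^{-4}$.
The coverage at $s_0$ is then at most $Cb_y^{-2}<\theta/2$.
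So coverage $\tilde\theta$ is reached after $s_0$.

By \eqref{pi}, the first layer contains a slower process with independent rows.
In that process a site fills at rate $1$, or at rate $b_x^2$ if it has an occupied $x$-neighbor.
A given site is covered by time $s_0$ with probability at least $cb_x^2s_0^2=cb_y^{-4}$.
To see this, require an atom within distance $b_x^2s_0/4$ before time $s_0/2$.
Its chain then reaches the site within a further time $s_0/2$ with probability at least $1/2$.

Thus $n$ consecutive sites along $y$ are all vacant with probability at most $\exp(-cnb_y^{-4})$.
Along $x$ the bound is $e^{-ns_0}$.
If the first site is vacant and another is occupied, the segment contains a vacant--occupied pair.
Therefore
\[
n\rho_y\ge\tfrac12-e^{-cn/b_y^4},\qquad n\rho_x\ge\tfrac12-e^{-ns_0}.
\]
Choosing $n$ to make each exponential at most $1/4$ gives $\rho_y\ge cb_y^{-4}$ and $\rho_x\ge cs_0$.
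This completes (C). \qed

\subsubsection{Very high temperatures: proof of (D)}
The ratio of any two values of $\pi$ is at most $(b_xb_y)^4\le\kappa$, where $\kappa=e^{8J_x/T}$.
By \eqref{rate}, $1/\kappa\le R\le\kappa$.
The film therefore lies between two random deposits, with doses $t/\kappa$ and $t\kappa$.
In particular $t\le C\theta$.

Both $\theta^2$ and the probability that two given sites are occupied lie between $(1-e^{-t/\kappa})^2$ and $(1-e^{-t\kappa})^2$.
So $|G(1,0)|$ and $|G(0,1)|$ are at most $C\theta^2J_x/T$, and (D) follows. \qed

\subsection{Dependence of the surface roughness on temperature}
Ref.~\cite{malarz} states that temperature cannot affect the submonolayer roughness $\sigma^2=\langle h^2\rangle-t^2$.
This holds to first order in the dose, but fails at second order.

\begin{proposition}
Fix a small dose $t$.
As $T\to\infty$, $\sigma^2\to t$.
If instead $T=\lambda/\ln L$ with $V_x-J_x<\lambda<V_x$, then
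\[
\sigma^2=t-t^2+O(t^3)+o(1)\qquad\text{as }L\to\infty .
\]
\end{proposition}

\begin{proof}
The first claim follows from the comparison with random deposition in (D).
For the second, we use
\[
\sigma^2=t-t^2+\langle h(h-1)\rangle,\qquad
\frac{d}{dt}\langle h(h-1)\rangle=2\langle hR\rangle .
\]
Suppose that a site is occupied and its four neighbors are empty.
Its weight is $1$, so every hop onto it is slow.
As in (A), atoms that make such a hop contribute $O(La_x)=o(1)$ to its growth rate.
An atom dropped on it never leaves with probability at most $(1+2a_xb_x)^{-L}=o(1)$.
Thus $R=o(1)$ at such a site.

In all other cases with $h\ge1$, a neighbor is occupied and $R\le C$.
The Poisson domination in (A) gives $\langle hR\rangle\le Ct^2+o(1)$.
Integration completes the proof.
\end{proof}

\section{Conclusions}
We have proved that heating takes this model from small islands, through stripes and elongated 2-D islands, to scattered atoms.
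For large $L$, the onset of stripes lies between $V_x/\ln L$ and $(V_x+2J_y+o(1))/\ln L$.
Throughout the stripe window, the mean length is determined up to a constant factor and obeys
\[
T\ln\xi_x=\tfrac12(T\ln L-V_x)+o(1).
\]
The stripes give way to wide islands at a temperature that is also of order $1/\ln L$.

The order of the first three morphologies agrees with kinetic MC results \cite{ferrando,mottet}.
The proof of (B) uses both anisotropies.
Unequal barriers keep atoms in their rows, and the strong $x$-bond pulls them from the side of a stripe into its end.
The latter effect is the corner rounding of Li et al.\ \cite{li}, whose failure probability is bounded here by $O(\gamma)$.

The results have several limits.
The constants are not optimized, so the theorem makes no numerical prediction at the simulated values $L=10^3$ and $\theta=0.1$.
Our stripe window is nonempty only if $J_x>7J_y$, which covers the Ag-like ratio $9$ but not the Cu-like ratio $6.857$.
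The upper and lower exponents in (C) do not coincide.
The morphology in the temperature intervals between the four regimes remains open.

\begin{thebibliography}{99}
\bibitem{roder}
H. R\"oder, E. Hahn, H. Brune, J.P. Bucher, K. Kern,
{\em Nature} {\bf 366} (1993) 141.
\bibitem{ferrando}
R. Ferrando, F. Hontinfinde, A.C. Levi,
{\em Phys. Rev.} {\bf B56} (1997) 4406.
\bibitem{mottet}
C. Mottet, R. Ferrando, F. Hontinfinde, A.C. Levi,
{\em Surf. Sci.} {\bf 417} (1998) 220.
\bibitem{li}
Y. Li, M.C. Bartelt, J.W. Evans, N. Waelchli, E. Kampshoff, K. Kern,
{\em Phys. Rev.} {\bf B56} (1997) 12539.
\bibitem{mk18}
T. Martynec, S.H.L. Klapp,
arXiv:1806.05478 (2018).
\bibitem{malarz}
K. Malarz,
arXiv:cond-mat/9907252 (1999).
\bibitem{mk19}
T. Martynec, S.H.L. Klapp,
arXiv:1903.08439 (2019).
\bibitem{etb}
J.W. Evans, P.A. Thiel, M.C. Bartelt,
{\em Surf. Sci. Rep.} {\bf 61} (2006) 1.
\bibitem{gw}
N. Georgiou, A.R. Wade,
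arXiv:2010.00671 (2020).
\bibitem{ks}
H. Kesten, R.H. Schonmann,
{\em Probab. Theory Relat. Fields} {\bf 101} (1995) 435.
\bibitem{ds}
P. Dehghanpour, R.H. Schonmann,
{\em Probab. Theory Relat. Fields} {\bf 107} (1997) 123.
\bibitem{lp}
D.A. Levin, Y. Peres,
{\em Markov Chains and Mixing Times}, 2nd ed., AMS (2017).
\bibitem{evans}
J.W. Evans,
{\em Rev. Mod. Phys.} {\bf 65} (1993) 1281.
\bibitem{gray}
S.B. Gray,
{\em IEEE Trans. Comput.} {\bf C-20} (1971) 551.
\end{thebibliography}
\end{document}
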